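\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\db}{\bar\partial}

\title{Lagrangian spheres in $K3$ surfaces, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

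\begin{document}

\begin{abstract}
Mu\~noz-Ech\'aniz proved that an $ADE$ configuration of Lagrangian spheres in a symplectic $K3$ surface makes the abelianised pure braid group an equivariant summand of the abelianised smoothly-trivial symplectic mapping class group. He also proved that squared Dehn--Seidel twists on homologically distinct spheres span a free summand, and obtained analogues for loops of symplectic forms on any closed $4$-manifold. We give a short proof of these theorems which uses no gluing theorem. The main step is to add to the Seiberg--Witten equations a bounded term which cancels the Nijenhuis tensor. The relevant moduli space can then be found by hand: it is empty or a single regular point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold, with canonical class $K$. Write $\Symp_0(X,\omega)$ for the group of symplectomorphisms that are smoothly isotopic to the identity. Each Lagrangian sphere $L\subset X$ has a Dehn--Seidel twist $\tau_L$, whose square belongs to this group \cite{Sei08}. We are concerned with the relations among these squares, above all when $X$ is diffeomorphic to the $K3$ surface. In that case $(X,\omega)$ is called a \emph{symplectic $K3$ surface}, and $K=0$ by Taubes \cite{Tau95}.

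For certain K\"ahler $K3$ surfaces, $\pi_0\Symp_0(X,\omega)$ was shown to be infinitely generated by Sheridan--Smith \cite{SS}, using mirror symmetry, and by Smirnov \cite{Smi}, using an invariant of Kronheimer \cite{Kro}. Mu\~noz-Ech\'aniz \cite{ME} then treated arbitrary symplectic forms and arbitrary Lagrangian spheres. Theorems \ref{thm:ADEK3}--\ref{thm:ADE} below are his. The purpose of this article is to prove them more simply.

\subsection{$ADE$ configurations and braid groups}

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$. An \emph{$ADE$ configuration} consists of Lagrangian spheres $L_i$, indexed by the vertices of $\Gamma$, such that adjacent spheres meet transversely in one point and all other pairs are disjoint. Let $B$ be the Artin group of $\Gamma$, with standard generators $s_i$. Let $W$ be the Weyl group, obtained by imposing $s_i^2=1$, and let $P=\ker(B\to W)$. The twists satisfy the braid relations \cite[Appendix]{Sei99}, so $s_i\mapsto\tau_{L_i}$ defines a representation of $B$. It restricts to $\rho_0:P\to\pi_0\Symp_0(X,\omega)$. Conjugation makes the abelianisations of both groups into $W$-modules.

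\begin{thm}\label{thm:ADEK3}
For every $ADE$ configuration in a symplectic $K3$ surface, the map
\[
\rho_0^{\ab}:P^{\ab}\to(\pi_0\Symp_0(X,\omega))^{\ab}
\]
has a $W$-equivariant left inverse.
\end{thm}

\subsection{Homologically distinct spheres}

We identify $H_2(X;\Z)$ with $H^2(X;\Z)$, and write $\cL$ for the set of classes of oriented Lagrangian spheres.

\begin{thm}\label{thm:sumK3}
In a symplectic $K3$ surface, let $L_k$ be any Lagrangian sphere representing $k$, for each $k\in\cL/\pm$. The homomorphism $\bigoplus_{\cL/\pm}\Z\to(\pi_0\Symp_0(X,\omega))^{\ab}$ given by the elements $\tau_{L_k}^2$ has a left inverse.
\end{thm}

In particular, $\pi_0\Symp_0(X,\omega)$ is not finitely generated when $\cL$ is infinite.

\subsection{Loops of symplectic forms}

Let $\cS_0$ be the space of symplectic forms isotopic to $\omega$. Moser's fibration $f\mapsto f^*\omega$ gives an exact sequence
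\begin{equation}\label{eq:moser}
\pi_1\Diff_0(X)\to\pi_1\cS_0\xrightarrow{\ \delta\ }\pi_0\Symp_0(X,\omega)\to1 .
\end{equation}
An orientation of $L$ determines a \emph{canonical lift} $\cO_L\in\pi_1\cS_0$ of $\tau_L^2$, recalled in \S\ref{sec:lifts}. The next two results hold for every $(X,\omega)$.

\begin{thm}\label{thm:sum}
Let $L_e$ be any oriented Lagrangian sphere representing $e$, for each $e\in\cL$. The homomorphism $\bigoplus_{\cL}\Z\to(\pi_1\cS_0)^{\ab}$ given by the elements $\cO_{L_e}$ has a left inverse.
\end{thm}

Orient an $ADE$ configuration so that adjacent spheres meet positively. The classes $e_i=[L_i]$ are then the simple roots of a root system $\Phi\subset H^2(X;\Z)$. Let $\Z\Phi$ be the permutation $W$-module with basis $T_\alpha$, $\alpha\in\Phi$. The group $W$ also acts on $(\pi_1\cS_0)^{\ab}$, with $s_i$ pushing forms forward by $\tau_{L_i}$.

\begin{thm}\label{thm:ADE}
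There is a unique $W$-equivariant homomorphism $\Z\Phi\to(\pi_1\cS_0)^{\ab}$ with $T_{e_i}\mapsto\cO_{L_i}$, and it has a $W$-equivariant left inverse.
\end{thm}

\subsection{Outline and comments}

As in \cite{ME}, the left inverses are made from Kronheimer's homomorphisms $Q_e:\pi_1\cS_0\to\Z$. We use these for $e$ in the set
\[
\Delta=\{e\in H^2(X;\Z)\ :\ e^2=-2,\quad K\cdot e=[\omega]\cdot e=0\},
\]
which contains $\cL$. All four theorems follow quickly from one calculation.

\begin{thm}\label{thm:calc}
Let $L$ be an oriented Lagrangian sphere in $(X,\omega)$ and let $e\in\Delta$. Then $Q_e(\cO_L)=\pm1$ if $e=[L]$, and $Q_e(\cO_L)=0$ otherwise.
\end{thm}

In \cite{ME} this is proved for classes represented by spheres, in two stages. The value $\pm1$ is transplanted from a projective surface, where Kronheimer computed it, by a family version of the Mrowka--Rollin gluing theorem \cite{MR}. The zeros come from comparing $\cO_L$ with a loop of diffeomorphisms and applying J.~Lin's switching formula \cite{Lin}, which rests on monopole Floer homology for families. The related calculations in the more recent papers \cite{LS,Du} also depend on gluing or excision.

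We work on $X$ itself and treat all classes at once. On a K\"ahler surface, solutions of the Seiberg--Witten equations correspond to divisors. On a symplectic manifold this argument is spoiled by a single term, which involves the Nijenhuis tensor. That term can be cancelled wherever the first component $\alpha$ of the spinor is non-zero. So we span $\cO_L$ by a disc of forms which are K\"ahler near $L$ and give $L$ a very small area. Solutions then have very small energy, and $\alpha$ cannot vanish outside the K\"ahler region. After the cancellation, solutions correspond to divisors near $L$, and $L$ is the only curve there.

The disc is written down in \S\ref{sec:lifts}, the invariant is set up in \S\ref{sec:kron}, and Theorem \ref{thm:calc} is proved in \S\ref{sec:calc}. The splittings are deduced in \S\ref{sec:split}, where one short lemma replaces the case analyses of \cite{ME} and the Brieskorn--Deligne theorem. From gauge theory we assume only the foundations for closed manifolds \cite{Mor,LL}. No result of \cite{ME} is used.

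Several ingredients are borrowed. Spanning the loop by a disc in which one exceptional curve appears is Kronheimer's idea \cite{Kro}. Hyperk\"ahler families were used for such calculations by Baraglia \cite{Bar} and J.~Lin \cite{Lin}. The energy estimate is Taubes's \cite{Tau94,Tau95}, in the form explained in \cite{Don}. The passage from divisors to the Kazdan--Warner equation follows Bradlow \cite{Bra}, and the combination $Q_e+Q_{-e}$ is due to Smirnov \cite{Smi}. We know of no earlier use of the cancelling term in \eqref{eq:SW2}.

\section{The canonical lift and a disc which spans it}\label{sec:lifts}

\subsection{Invariant forms on $T^*S^2$}

Write $T^*S^2=\{(v,w)\in\R^3\times\R^3:|v|=1,\ v\cdot w=0\}$, with $\omega=d(w\cdot dv)$. Off the zero section we use as coordinates $x=|w|$ and the frame
\[
G=(G_1,G_2,G_3)=(v,\ w/x,\ v\times w/x)\in SO(3).
\]
The Maurer--Cartan form $\sigma=G^{-1}dG$ has components $\sigma_1=G_3\cdot dG_2$ and its cyclic permutations, and $d\sigma_1=-\sigma_2\wedge\sigma_3$, etc. The following forms extend smoothly over the zero section:
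\begin{equation}\label{eq:smooth}
x^2\sigma_1=(v\times w)\cdot dw,\qquad x\sigma_2=-(v\times w)\cdot dv,\qquad x\sigma_3=w\cdot dv .
\end{equation}
So does $d\sigma_1$, which is pulled back from a round area form on $S^2$. We orient $S^2$ so that $\int_{S^2}d\sigma_1=4\pi$.

Let $\bi,\bj,\bk$ be the standard basis of $\R^3$. A curve $f(x)$ in $\R^3$ defines a closed form $\omega_f=d(f\cdot\sigma)$, and $\omega=\omega_{x\bk}$. The structure equations give
\begin{equation}\label{eq:wedge}
\omega_f\wedge\omega_{\tilde f}=\frac{(f\cdot\tilde f)'}{2x}\,\omega\wedge\omega .
\end{equation}
For a curve $h(x)$ in $SO(3)$, the map $(G,x)\mapsto(Gh(x),x)$ pulls $\omega_f$ back to $\omega_{hf}$. Indeed, it pulls $\sigma$ back to $h^{-1}\sigma$ plus a term involving only $x$ and $dx$.

\subsection{The canonical lift}

Identify a neighbourhood of $L$ symplectically with $\{x<5\varepsilon\}$, respecting the orientation of $L$. Choose a cut-off $\chi(x)$ equal to $1$ for $x\le3\varepsilon$ and to $0$ for $x\ge4\varepsilon$. Choose also a smooth path $\nu(x)$ in the quarter circle from $\bi$ to $\bk$, equal to $\bi$ for $x\le2\varepsilon$ and to $\bk$ for $x\ge3\varepsilon$. Let $R(\nu,\theta)$ denote rotation through $\theta$ about $\nu$.

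Right multiplication by $R(\bk,\theta)$ is the normalised geodesic flow. The twist $\tau_L$ is therefore $(G,x)\mapsto(G\,R(\bk,\pi\chi(x)),x)$. It reverses the orientation of $L$. Set
\[
\varphi_\theta(G,x)=\big(G\,R(\nu(x),\theta\chi(x)),\,x\big),\qquad0\le\theta\le2\pi .
\]
Near $L$ this rotates $w$ about $v$, so it defines a diffeomorphism of $X$. We have $\varphi_0=\mathrm{Id}$ and $\varphi_{2\pi}=\tau_L^2$.

\begin{definition}
$\cO_L\in\pi_1\cS_0$ is the class of the loop $\varphi_\theta^*\omega$.
\end{definition}

Thus $\delta\cO_L=\tau_L^2$. The construction is $SO(3)$-equivariant. By Weinstein's neighbourhood theorem and the connectedness of $\Diff^+(S^2)$, it depends only on the oriented Lagrangian isotopy class of $L$. Also $f_*\cO_L=\cO_{f(L)}$ for any symplectomorphism $f$.

\begin{remark}
This is the loop defined in \cite{ME}. There one uses Seidel's isotopy \cite{Sei08}, which rotates about the moment map of a deformation of $\omega$ giving $L$ area $4\pi s$ (see also \cite[\S4]{LS}). In our coordinates its axis is $\nu_s=x\bk+s\,b(x)$, with $b(0)=\bi$. For a small $s_0>0$ and suitable cut-offs $\chi_s$, the isotopy is given by $R(\nu_{s_0},\theta\chi_{s_0})$ for $0\le\theta\le2\pi$, followed by $R(\nu_s,2\pi\chi_s)$ for $s_0\ge s\ge0$.

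Deform linearly, first $\chi_s$ to $\chi$ and $b$ to $\bi$, and then $x\bk+s\bi$ to $\nu$. For $s>0$ the axis never vanishes. In the first stage, its $\bi$-component is positive for small $x$ and its $\bk$-component is positive elsewhere. In the second stage, it is a convex combination of non-zero vectors in one quadrant. For $s=0$ the map is always a model for $\tau_L^2$. At the end, the first path is $\varphi_\theta$ and the second is constant.
\end{remark}

\subsection{The spanning disc}\label{subsec:disc}

For $s>0$ consider the forms
\[
\omega_1=d\big(\sqrt{s^2+x^2}\,\sigma_1\big),\qquad\omega_2=d(x\sigma_2),\qquad\omega_3=d(x\sigma_3).
\]
They are smooth on $T^*S^2$ by \eqref{eq:smooth}. On the zero section, $\omega_1$ restricts to $s\,d\sigma_1$ and the other two vanish. By \eqref{eq:wedge}, $\omega_a\wedge\omega_b=\delta_{ab}\,\omega\wedge\omega$. Three closed forms with this property are the K\"ahler forms of a hyperk\"ahler metric \cite[Lemma 6.8]{Hit}; here it is the Eguchi--Hanson metric \cite{EH}. So, for each $n\in S^2$, the form $\omega_n=\sum n_a\omega_a$ is Ricci-flat K\"ahler for a complex structure $I_n$, and $\omega_{n'}$ has type $(2,0)+(0,2)$ when $n'\perp n$. Away from the zero section, all of this is smooth in $s$ up to $s=0$.

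Let $D$ be the hemisphere $\{n\in S^2:n_1\ge0\}$, and let $U=\{x<\varepsilon\}\subset X$.

\begin{lemma}\label{lem:curves}
For $n\in D$, the surface $(U,I_n)$ contains no compact curve unless $n=\bi$. In that case $L$ is its only irreducible compact curve.
\end{lemma}

\begin{proof}
The sphere $L$ is $I_\bi$-holomorphic because $\omega_2$ and $\omega_3$ vanish on it. An irreducible compact $I_n$-curve $C$ has class $k[L]$ for some $k$, so $\int_C\omega_{n'}=4\pi sk\,n'_1$. This is positive for $n'=n$ and zero for $n'\perp n$. Hence $k>0$ and $n=\bi$. Then $C\cdot L<0$ forces $C=L$.
\end{proof}

\begin{lemma}\label{lem:disc}
For small $s>0$ there are almost-K\"ahler structures $(\omega_{s,n},J_{s,n})$ on $X$, depending smoothly on $s$ and $n\in D$, such that:
\begin{enumerate}
\item the forms $\omega_{s,n}$ with $n\in\partial D$ make up the loop $\varphi_\theta^*\omega$;
\item on $U$ the structure is $(\omega_n,I_n)$;
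\item on $X\setminus L$ the family of almost-K\"ahler structures extends smoothly to $s=0$;
\item $[\omega_{s,n}]=[\omega]-2\pi sn_1[L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi_\theta^*\omega=\omega_{xm}$, where $m=R(\nu(x),\theta)\bk$. Parametrise $\partial D$ by $n=R(\bi,\theta)\bk$. Then $m=n$ for $x\le2\varepsilon$, and $m=\bk$ for $x\ge3\varepsilon$. Moreover $m\ne-\bi$, because $m\cdot\nu=\bk\cdot\nu$, while $\bk\cdot\nu+\bi\cdot\nu>0$. Since $S^2\setminus\{-\bi\}\cong\R^2$, we can extend $m$ to a smooth unit vector $m(n,x)$, $n\in D$, which still equals $n$ for $x\le2\varepsilon$ and $\bk$ for $x\ge3\varepsilon$. Put
\[
\omega_{s,n}=\omega_f,\qquad f=x\,m(n,x)+n_1\chi(x)\big(\sqrt{s^2+x^2}-x\big)\,\bi .
\]
This equals $\omega_n$ for $x\le2\varepsilon$. It equals $\omega$ for $x\ge4\varepsilon$, so it extends to $X$. When $s=0$ we have $|f|=x$, and the form is non-degenerate off $L$ by \eqref{eq:wedge}. Hence it is symplectic on $X$ for small $s>0$.

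Interpolate between the Eguchi--Hanson metric on $U$ and a fixed metric on $X\setminus\{x<2\varepsilon\}$, and obtain $J_{s,n}$ by polar decomposition. Properties (1)--(3) are clear. For (4), the difference $\omega_{s,n}-\omega$ is supported near $L$ and has integral $4\pi sn_1$ over $L$.
\end{proof}

\section{Kronheimer's invariant}\label{sec:kron}

\subsection{Counting solutions over a disc}

Fix a homology orientation of $X$. For $e\in\Delta$, let $\mathfrak{s}_e$ be the canonical spin-c structure twisted by a Hermitian line bundle $\mathcal E$ with $c_1(\mathcal E)=e$. A \emph{parameter} is a pair $p=(g,\eta)$ of a metric and a real self-dual $2$-form. The Seiberg--Witten equations for a spin-c connection $\mathcal A$ and a spinor $\Psi$ are
\[
D_{\mathcal A}\Psi=0,\qquad\gamma(F^+_{\det\mathcal A}+i\eta)=(\Psi\Psi^*)_0,
\]
where $\gamma$ is Clifford multiplication. Their index modulo gauge is $e^2-K\cdot e=-2$. Write $a^+$ for the $g$-self-dual part of a real cohomology class $a$. Reducible solutions occur exactly when the class
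\[
h_e(p)=[\eta^{\mathrm{harm}}]-2\pi(2e-K)^+\in H^+_g
\]
vanishes. For a class $a$ with $a^2>0$, define the chamber
\[
\sP_e(a)=\{p\ :\ h_e(p)\notin\R_{\le0}\,a^+\}.
\]
It is contractible. Indeed, for each $g$ the allowed forms $\eta$ are star-shaped about the harmonic one with $h_e=a^+$.

We use the standard compactness, transversality and orientation theorems \cite{Mor,LL} in the following form. Suppose a loop in $\sP_e(a)$ carries no solutions. Span it by a generic disc in $\sP_e(a)$. Then there are finitely many solutions over the disc, and their signed number is independent of the disc. We call it the \emph{count} of the loop. It is additive, and invariant under homotopies through such loops.

\subsection{Taubes's parameters and a further deformation}

Let $(\omega',J)$ be an almost-K\"ahler structure, with $\omega'$ a deformation of $\omega$ and with metric $g$. For a $(1,0)$-form $\xi$ put $N\xi=-(d\xi)^{0,2}$. This is the Nijenhuis tensor. A unitary connection $A$ and a section $\alpha$ of $\mathcal E$ satisfy
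\begin{equation}\label{eq:identities}
\db_A^2\alpha=F_A^{0,2}\alpha+N\partial_A\alpha,\qquad
\|\partial_A\alpha\|^2-\|\db_A\alpha\|^2=\int_Xi\Lambda F_A\,|\alpha|^2 .
\end{equation}
Here and below, norms are $L^2$ norms; see \cite[\S4]{Don} for these identities.

Let $A_0$ be the canonical connection on $K^{-1}$, and fix $r\ge1+\sup|N|^2$. \emph{Taubes's parameter} is $p=(g,\,iF_{A_0}^++r\omega')$, for which
\begin{equation}\label{eq:h}
h_e(p)=r[\omega']-4\pi e^+ .
\end{equation}
Write $\Psi=2\sqrt r\,(\alpha,\beta)$, with $\alpha\in\Omega^0(\mathcal E)$ and $\beta\in\Omega^{0,2}(\mathcal E)$. The Seiberg--Witten equations for $p$ are then the case $t=0$ of the system
\begin{align}
\db_A\alpha+\db_A^*\beta&=0,\label{eq:SW1}\\
F_A^{0,2}&=r\bar\alpha\beta-t\,c\,\alpha^{-1}N\partial_A\alpha,\label{eq:SW2}\\
i\Lambda F_A&=r(1-|\alpha|^2+|\beta|^2).\label{eq:SW3}
\end{align}
In the new term, $t\in[0,1]$ and
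\[
c=\zeta(E),\qquad E=|\partial_A\alpha|^2+(1-|\alpha|^2)^2,
\]
where $\zeta:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$.

Wherever $c\ne0$ we have $|\alpha|^2\ge\frac12$ and $|\partial_A\alpha|\le\frac12$. So the new term is a smooth gauge-invariant function of $(\alpha,\partial_A\alpha)$, and it is \emph{bounded pointwise by $|N|$}. It occurs only in the curvature equation and contains no derivative of $A$. The principal symbol of the linearisation is therefore block triangular, with the usual diagonal blocks. Hence the system is elliptic modulo gauge for every $t$, with the same index, and varying $t$ identifies the orientations.

\begin{lemma}\label{lem:energy}
Every solution of \eqref{eq:SW1}--\eqref{eq:SW3} satisfies
\begin{gather}
\|\db_A\alpha\|^2+r\|\alpha\beta\|^2=-\int_X(1-tc)\,\langle N\partial_A\alpha,\beta\rangle,\label{eq:key}\\
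\int_XE\le4\pi\,e\cdot[\omega'].\label{eq:energy}
\end{gather}
In particular, there are no solutions if $[\omega']=[\omega]$.
\end{lemma}

\begin{proof}
By \eqref{eq:identities} and \eqref{eq:SW2}, $\db_A^2\alpha=r|\alpha|^2\beta+(1-tc)N\partial_A\alpha$. Pairing with $\beta$ and using \eqref{eq:SW1} gives \eqref{eq:key}. Call its left side $Z$. By the choice of $r$,
\[
Z\le\tfrac12\big(\|\partial_A\alpha\|^2+r\|\beta\|^2\big).
\]
The second identity in \eqref{eq:identities}, together with \eqref{eq:SW3} and $\int i\Lambda F_A=2\pi e\cdot[\omega']$, gives
\[
\|\partial_A\alpha\|^2+r\big\|1-|\alpha|^2\big\|^2+r\|\beta\|^2=2\pi e\cdot[\omega']+Z .
\]
Absorbing $Z$ proves \eqref{eq:energy}. If $[\omega']=[\omega]$ then $E=0$, so $|\alpha|=1$ everywhere. This is impossible because $e\ne0$.
\end{proof}

\subsection{Definition and properties}

Given a loop in $\cS_0$, choose compatible almost-complex structures and a large $r$. Taubes's parameters form a loop, which lies in $\sP_e([\omega])$ by \eqref{eq:h} and carries no solutions by Lemma \ref{lem:energy}. Its count does not depend on the choices, and defines \emph{Kronheimer's invariant}
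\[
Q_e:(\pi_1\cS_0)^{\ab}\to\Z .
\]
A twist $\tau_L$ acts trivially on $H^1$, and acts on $H^2$ as the reflection in $[L]$. So it preserves the homology orientation, and transporting solutions gives
\begin{equation}\label{eq:natural}
Q_{f_*e}(f_*\ell)=Q_e(\ell)\qquad\text{for }f=\tau_L .
\end{equation}

\begin{lemma}\label{lem:finite}
For each loop $\ell$, only finitely many $e\in\Delta$ have $Q_e(\ell)\ne0$.
\end{lemma}

\begin{proof}
The loop of parameters does not depend on $e$. Span it by a fixed disc. If $Q_e(\ell)\ne0$, then some point of the disc either carries a solution or lies outside $\sP_e([\omega])$. We claim that $|e^+|$ at that point is bounded independently of $e$. This suffices, since $e^2=-2$ then bounds $|e^-|$, and the disc is compact.

In the first case, the claim is the usual a priori bound on $F^+$. In the second, $h_e=-\lambda[\omega]^+$ for some $\lambda\ge0$, so $(4\pi e-\lambda[\omega])^+$ is bounded. This bounds $(4\pi e-\lambda[\omega])^2=\lambda^2[\omega]^2-32\pi^2$ from above. Hence $\lambda$ is bounded, and so is $e^+$.
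\end{proof}

The next lemma is a form of Smirnov's argument \cite{Smi}.

\begin{lemma}\label{lem:conj}
Suppose $K=0$ and $b^+(X)\ge2$. For each $e\in\Delta$ there is a sign $\kappa_e$ such that $Q_{-e}=\kappa_eQ_e$ on $\ker\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:moser}, an element of $\ker\delta$ has the form $f_\theta^*\omega$ for a loop $f_\theta$ in $\Diff_0(X)$. Consider pairs $(p,a)$ such that $a^2>0$, $p\in\sP_e(a)$, and $p$ carries no solutions. For such a pair, the loop $f_\theta^*p$ lies in $\sP_e(a)$ and carries no solutions. Its count is a locally constant function of $(p,a)$.

The space of these pairs is path connected. For fixed $p$, we can move $a$ linearly to $a^+$ and then to $h_e(p)$. A generic path between two parameters $p$ carries no solutions, since the index is $-2$ and $b^+\ge2$, and along it we take $a=h_e(p)$. So the count is constant. Taking Taubes's parameter and $a=[\omega]$ shows that it equals $Q_e(f_\theta^*\omega)$.

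Since $K=0$, charge conjugation \cite[\S6.8]{Mor} identifies the solutions for $(\mathfrak s_e,g,\eta)$ with those for $(\mathfrak s_{-e},g,-\eta)$. It takes $\sP_e(a)$ to $\sP_{-e}(-a)$, and it changes orientations by a sign depending only on $e$. The lemma follows.
\end{proof}

\section{The calculation}\label{sec:calc}

Fix $e\in\Delta$. We study \eqref{eq:SW1}--\eqref{eq:SW3} for the structures $(\omega_{s,n},J_{s,n})$ of Lemma \ref{lem:disc}. The tensor $N$, the scalar curvature and $F_{A_0}$ all vanish on $U$, where the metric is hyperk\"ahler. They are uniformly bounded on $X\setminus U$ by Lemma \ref{lem:disc}(3). So we may fix a single $r$ for all $s$ and $n$. Constants $C$ are independent of $s$, $n$, $t$ and the solution.

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
For each $s$, the space of solutions modulo gauge, over all $(n,t)\in D\times[0,1]$, is compact. If $s$ is small enough, every solution has $E<\frac18$ on $X\setminus U$. In particular, it is irreducible.
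\end{lemma}

\begin{proof}
The new term is bounded, so the Weitzenb\"ock formula for $\Psi$ gives as usual
\[
d^*d|\Psi|^2\le C|\Psi|^2-\tfrac12|\Psi|^4 .
\]
The maximum principle yields $|\Psi|\le C$, and then the equations yield $|F_A^+|\le C$. Hence $\|F_A\|^2=2\|F_A^+\|^2-4\pi^2e^2\le C$.

On a ball, put $A$ in Coulomb gauge, so that it is bounded in $L^2_1$. Interior estimates for $d^*+d^+$ bound it in $L^8_1$, and \eqref{eq:SW1} then bounds $\Psi$ in $L^8_1$. If $A$ and $\Psi$ are bounded in $L^8_k$, then \eqref{eq:SW1} bounds $\Psi$ in $L^8_{k+1}$. The right sides of \eqref{eq:SW2} and \eqref{eq:SW3} are then bounded in $L^8_k$, so $A$ is bounded in $L^8_{k+1}$. Thus all derivatives are bounded on a smaller ball. For fixed $s$, this proves compactness.

On balls away from $L$ these bounds are uniform in $s$, by Lemma \ref{lem:disc}(3). So $|dE|\le C$ on a fixed neighbourhood of $X\setminus U$. But $\int E\le Cs$, by \eqref{eq:energy} and Lemma \ref{lem:disc}(4). Therefore $E\to0$ uniformly on $X\setminus U$ as $s\to0$.
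\end{proof}

\subsection{The solutions at $t=1$}

For a real function $u$ on an almost-K\"ahler manifold,
\begin{equation}\label{eq:lap}
i\Lambda\,d(\partial u-\db u)=d^*du .
\end{equation}
We also need a theorem of Kazdan and Warner \cite[\S10]{KW}. On a closed connected Riemannian manifold, let $h$ and $k$ be smooth functions with $h\ge0$, $h\not\equiv0$ and $\int k>0$. Then $d^*du+he^{2u}=k$ has exactly one smooth solution.

\begin{lemma}\label{lem:solutions}
Let $t=1$ and let $s$ be small. If $e\ne[L]$, there are no solutions. If $e=[L]$, there is exactly one up to gauge. It has $n=\bi$, $\beta=0$ and $\db_A\alpha=0$, and $\alpha$ vanishes exactly on $L$, transversely.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} For any solution we have $c=1$ outside $U$ by Lemma \ref{lem:compact}, while $N=0$ on $U$. So $(1-c)N=0$ everywhere, and \eqref{eq:key} gives $\db_A\alpha=0$ and $\alpha\beta=0$. On $U$ we then have $F_A^{0,2}=0$, so $\alpha$ is a holomorphic section there. It has no zeros outside $U$. Hence $\beta=0$, and $\alpha$ cuts out a compact effective divisor in $U$ of class $e$. By Lemma \ref{lem:curves} and $e^2=-2$, we must have $n=\bi$, and the divisor is $L$ with multiplicity one. In particular $e=[L]$.

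Now suppose $e=[L]$ and $n=\bi$. Realise $\mathcal E$ as the holomorphic line bundle of the divisor $L\subset U$, extended over $X$ using its canonical section $\alpha_1$ as a trivialisation. Let $A_1$ be the unitary connection with $\db_{A_1}\alpha_1=0$. For a solution as above, $\alpha/\alpha_1$ is smooth and nowhere zero. After a gauge transformation, therefore,
\begin{equation}\label{eq:ansatz}
\alpha=e^u\alpha_1,\qquad A=A_1+\partial u-\db u,\qquad\beta=0
\end{equation}
for a real function $u$. By \eqref{eq:lap}, equation \eqref{eq:SW3} becomes
\[
d^*du+r|\alpha_1|^2e^{2u}=r-i\Lambda F_{A_1}.
\]
The right side has integral $r\,\mathrm{vol}(X)-8\pi^2s$, which is positive for small $s$. So there is exactly one such $u$.

\emph{Existence.} With this $u$, the configuration \eqref{eq:ansatz} satisfies \eqref{eq:SW1} and \eqref{eq:SW3}. Since $\db_A\alpha=0$, the first identity in \eqref{eq:identities} gives $F_A^{0,2}=-\alpha^{-1}N\partial_A\alpha$ off $L$. So \eqref{eq:SW2} holds as well, once we know that $E<\frac18$ on $X\setminus U$.

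Put $y=-\log|\alpha|$ on $X\setminus L$. By \eqref{eq:lap} and \eqref{eq:SW3},
\[
d^*dy+r(1-e^{-2y})=0,\qquad r\int_X(1-e^{-2y})=8\pi^2s .
\]
At a minimum of $y$, the first equation shows that $y\ge0$. It can thus be written $d^*dy+Vy=0$, with $0\le V\le2r$. The second shows that $\inf_{X\setminus U}y\to0$ as $s\to0$. By Harnack's inequality \cite[Theorem 8.20]{GT} and interior estimates, $y\to0$ in $C^1$ on the connected set $X\setminus U$. Since $|\partial_A\alpha|=2|\alpha||\partial y|$, we get $E\to0$ uniformly there.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{lem:regular}
The solution in Lemma \ref{lem:solutions} is a regular point of the moduli space over $D$.
\end{lemma}

\begin{proof}
The index over $D$ is zero. So it suffices to show that any solution $(\dot n,\dot A,\dot\alpha,\dot\beta)$ of the linearised equations is an infinitesimal gauge transformation. Represent it by a smooth path of configurations, with parameter $\lambda$, which solves the equations up to $O(\lambda^2)$.

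For small $\lambda$ we still have $(1-c)N=0$, and both $\db_A\alpha$ and $\beta$ are $O(\lambda)$. The derivation of \eqref{eq:key} now gives
\[
\|\db_A\alpha\|^2+r\|\alpha\beta\|^2=O(\lambda^3).
\]
Hence $\dot\beta=0$ and $\db_A\alpha=O(\lambda^2)$. By \eqref{eq:SW2}, also $F_A^{0,2}=O(\lambda^2)$ on $U$.

The zero set of $\alpha$ is a sphere $L_\lambda$ close to $L$. Its tangent planes are the kernels of $\nabla_A\alpha$, so they are $I_{n(\lambda)}$-complex up to $O(\lambda^2)$. For any smooth path of unit vectors $n'(\lambda)\perp n(\lambda)$, it follows that
\[
4\pi s\,n_1'(\lambda)=\int_{L_\lambda}\omega_{n'(\lambda)}=O(\lambda^2).
\]
Differentiating $n\cdot n'=0$ gives $\dot n\cdot n'(0)=0$. As $n'(0)\perp\bi$ is arbitrary, $\dot n=0$.

We are left with $\db_A\dot\alpha+\dot A^{0,1}\alpha=0$ on $X$ and $\db\dot A^{0,1}=0$ on $U$. The restriction $\dot\alpha|_L$ is a holomorphic section of a bundle of degree $-2$, so it vanishes. Near a point of $L$, write $\dot A^{0,1}=\db h$. Then $\dot\alpha+h\alpha$ is holomorphic and vanishes on $L$, so it is divisible by $\alpha$. Thus $\dot\alpha=u\alpha$ for a smooth function $u$ on $X$. Subtracting an infinitesimal gauge transformation, we may assume that $u$ is real, and then $\dot A=\partial u-\db u$. The linearisation of \eqref{eq:SW3} reads $d^*du+2r|\alpha|^2u=0$, so $u=0$.
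\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calc}]
Fix a small $s$. By \eqref{eq:h} and Lemma \ref{lem:disc}(4), both $h_e$ and $[\omega]^+$ pair positively with $[\omega_{s,n}]$. So Taubes's parameters for $n\in D$ form a disc in $\sP_e([\omega])$, and $Q_e(\cO_L)$ is the signed count of solutions over $D$ at $t=0$.

As $t$ runs through $[0,1]$, the equations give a homotopy of Fredholm sections. Its zero set is compact and contains no reducibles by Lemma \ref{lem:compact}, and it avoids $\partial D$ by Lemma \ref{lem:energy}. So the signed count is the same at $t=1$. By Lemmas \ref{lem:solutions} and \ref{lem:regular}, it is $\pm1$ if $e=[L]$ and $0$ otherwise.
\end{proof}

\section{Splittings}\label{sec:split}

\subsection{Homologically distinct spheres}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By Lemma \ref{lem:finite}, $(Q_e)_{e\in\cL}$ takes values in $\bigoplus_\cL\Z$. By Theorem \ref{thm:calc}, it is a left inverse once the sign of each component is adjusted.
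\end{proof}

\begin{proposition}\label{prop:q}
Let $(X,\omega)$ be a symplectic $K3$ surface and let $k=\{\pm e\}\in\cL/\pm$. Then $Q_e+Q_{-e}$ descends along $\delta$ to a homomorphism $q_k:(\pi_0\Symp_0(X,\omega))^{\ab}\to\Z$. For any Lagrangian sphere $L$, we have $q_k(\tau_L^2)=\pm1$ if $L$ represents $k$, and $q_k(\tau_L^2)=0$ otherwise.
\end{proposition}

\begin{proof}
Take $L$ with $[L]=e$, and put $\epsilon=Q_e(\cO_L)=\pm1$. Since $\cO_{-L}=(\tau_L)_*\cO_L$, we have $Q_{-e}(\cO_{-L})=\epsilon$ by \eqref{eq:natural}, and $\delta\cO_{-L}=\tau_L^2$. So $\cO_L\cO_{-L}^{-1}$ lies in $\ker\delta$. By Theorem \ref{thm:calc}, $Q_e$ and $Q_{-e}$ take the values $\epsilon$ and $-\epsilon$ on it. The sign in Lemma \ref{lem:conj} is therefore $\kappa_e=-1$, and $Q_e+Q_{-e}$ vanishes on $\ker\delta$. The values of $q_k$ are given by Theorem \ref{thm:calc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumK3}]
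By Lemma \ref{lem:finite} and Proposition \ref{prop:q}, $(q_k)_{k\in\cL/\pm}$ is a left inverse once the sign of each component is adjusted.
\end{proof}

\subsection{$ADE$ configurations}

The group $\pi_0\Symp(X,\omega)$ acts on $(\pi_1\cS_0)^{\ab}$ by push-forward and on $(\pi_0\Symp_0(X,\omega))^{\ab}$ by conjugation, compatibly with $\delta$. Smoothly trivial classes act trivially on both. So the actions of $B$ factor through $W$, as asserted in the introduction.

Recall that $s_ke_i=e_i+e_k$ when $i$ and $k$ are adjacent, and that $W$ is transitive on $\Phi$. In particular $\Phi\subset\cL$. Recall also that $ws_k$ is shorter than $w$ exactly when the root $we_k$ is negative \cite[\S1.6]{Hum}. The induction in the next proof is a standard one for Coxeter groups; compare \cite{Deo}.

\begin{lemma}\label{lem:roots}
Let $M$ be a $W$-module with elements $o_i$, one for each vertex. Suppose that $s_ko_i=o_i$ when $i\ne k$ are not adjacent, and that $s_is_ko_i=o_k$ when they are adjacent. Then there is a unique equivariant homomorphism $\Z\Phi\to M$ with $T_{e_i}\mapsto o_i$.
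\end{lemma}

\begin{proof}
The map must send $T_{we_i}$ to $wo_i$. To see that this is well defined, we show by induction on the length of $w$ that $we_i=e_j$ implies $wo_i=o_j$. If $w\ne1$, choose $k$ with $we_k$ negative. Then $k\ne i$, and $ws_k$ is shorter than $w$.

If $k$ is not adjacent to $i$, then $s_k$ fixes $e_i$ and $o_i$, and we apply the inductive hypothesis to $ws_k$. If $k$ is adjacent to $i$, the root $ws_ke_i=e_j+we_k$ has height at most zero, so it is negative. Hence $w'=ws_ks_i$ is shorter than $w$. Since $s_is_k$ takes $e_i$ to $e_k$ and $o_i$ to $o_k$, we have $w'e_k=e_j$ and $wo_i=w'o_k=o_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADE}]
If $L_i$ and $L_k$ are disjoint, then $\tau_{L_k}$ fixes $L_i$. If they are adjacent, then $\tau_{L_i}\tau_{L_k}(L_i)$ is Lagrangian isotopic to $L_k$ \cite[Appendix]{Sei99}, and the orientations agree because $s_is_ke_i=e_k$. So Lemma \ref{lem:roots} applies to $o_i=\cO_{L_i}$ and gives the homomorphism.

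The map $Q=\sum_{\alpha\in\Phi}Q_\alpha T_\alpha:(\pi_1\cS_0)^{\ab}\to\Z\Phi$ is equivariant by \eqref{eq:natural}. By Theorem \ref{thm:calc}, the composite $\Z\Phi\to\Z\Phi$ sends $T_{e_1}$ to $\epsilon T_{e_1}$, with $\epsilon=\pm1$. By transitivity it equals $\epsilon\,\mathrm{Id}$. So $\epsilon Q$ is an equivariant left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADEK3}]
The braid relations say that $s_k$ commutes with $s_i$ when $i$ and $k$ are not adjacent, and that $s_is_k$ conjugates $s_i$ to $s_k$ when they are. So Lemma \ref{lem:roots} applies to $o_i=[s_i^2]\in P^{\ab}$. Since $s_i$ fixes $o_i$ and negates $e_i$, the resulting map factors through an equivariant map $\pi:\Z[\Phi/\pm]\to P^{\ab}$. This is onto, because the elements $s_i^2$ normally generate $P$ in $B$. Consider
\[
\Z[\Phi/\pm]\xrightarrow{\ \pi\ }P^{\ab}\xrightarrow{\ \rho_0^{\ab}\ }(\pi_0\Symp_0(X,\omega))^{\ab}\xrightarrow{\ q\ }\Z[\Phi/\pm],\qquad q=(q_k)_{k\in\Phi/\pm}.
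\]
The map $q$ is equivariant by \eqref{eq:natural}. By Proposition \ref{prop:q}, the composite multiplies the generator $\{\pm e_1\}$ by a sign $\epsilon$. By transitivity it equals $\epsilon\,\mathrm{Id}$. Hence $\pi$ is an isomorphism, and $\epsilon\,\pi\circ q$ is a $W$-equivariant left inverse of $\rho_0^{\ab}$.
\end{proof}

\begin{thebibliography}{Tau95}

\bibitem[Bar]{Bar} D.~Baraglia, \emph{Non-trivial smooth families of $K3$ surfaces}, Math. Ann. 387 (2023).

\bibitem[Bra]{Bra} S.~Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990), 1--17.

\bibitem[Deo]{Deo} V.~Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem[Don]{Don} S.~Donaldson, \emph{The Seiberg--Witten equations and $4$-manifold topology}, Bull. Amer. Math. Soc. 33 (1996), 45--70.

\bibitem[Du]{Du} Y.~Du, \emph{Family Seiberg--Witten invariant and symplectic mapping class group on $4$-manifolds with concave boundaries}, arXiv:2612.06671.

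\bibitem[EH]{EH} T.~Eguchi and A.~Hanson, \emph{Asymptotically flat self-dual solutions to Euclidean gravity}, Phys. Lett. B 74 (1978), 249--251.

\bibitem[GT]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Hit]{Hit} N.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[Hum]{Hum} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KW]{KW} J.~Kazdan and F.~Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem[Kro]{Kro} P.~Kronheimer, \emph{Some non-trivial families of symplectic structures}, preprint, Harvard University.

\bibitem[LL]{LL} T.-J.~Li and A.-K.~Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. 9 (2001), 777--823.

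\bibitem[Lin]{Lin} J.~Lin, \emph{The family Seiberg--Witten invariant and non-symplectic loops of diffeomorphisms}, arXiv:2208.12082.

\bibitem[LS]{LS} Y.~Lin and Y.~Sha, \emph{On the homotopy coherent Nielsen realization problem for $K3$-type $4$-manifolds}, arXiv:2606.24482.

\bibitem[Mor]{Mor} J.~Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press, 1996.

\bibitem[MR]{MR} T.~Mrowka and Y.~Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. 6 (2006), 1--69.

\bibitem[ME]{ME} J.~Mu\~noz-Ech\'aniz, \emph{Configurations of Lagrangian spheres in $K3$ surfaces}, arXiv:2507.15039.

\bibitem[Sei99]{Sei99} P.~Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. 52 (1999), 145--171.

\bibitem[Sei08]{Sei08} P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

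\bibitem[SS]{SS} N.~Sheridan and I.~Smith, \emph{Symplectic topology of $K3$ surfaces via mirror symmetry}, J. Amer. Math. Soc. 33 (2020), 875--915.

\bibitem[Smi]{Smi} G.~Smirnov, \emph{Symplectic mapping class groups of $K3$ surfaces and Seiberg--Witten invariants}, Geom. Funct. Anal. 32 (2022); arXiv:2102.10811.

\bibitem[Tau94]{Tau94} C.~Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem[Tau95]{Tau95} C.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\end{thebibliography}

\end{document}
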